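\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\xs}{\mathsf{S}}
\newcommand{\xl}{\mathsf{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}

\title{Flip-sort evaluates Boolean circuits:\\ the complexity of pop-stack sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flip-sort, or pop-stack sorting, reverses all maximal descending strings of a permutation and repeats until the permutation is sorted. Ungar proved that $n-1$ iterations suffice in size $n$, and Asinowski, Banderier and Hackl asked which permutations need that many. We show that this question is as hard as general computation: every Boolean circuit can be encoded in a permutation which is a worst case exactly when the circuit accepts. Recognizing the worst cases is therefore $\PP$-complete. We also find the threshold for estimating the number of iterations. An explicit formula gives it within a factor $2-1/n$, whereas a factor $2-1/n^{1-\varepsilon}$ is $\PP$-hard for every $\varepsilon\in(0,1)$. Finally, we prove the conjecture of the same authors on skew-layered permutations.
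\end{abstract}

\noindent\textbf{Keywords:} permutation, pop-stack sorting, Boolean circuit, $\PP$-completeness, allowable sequence

\tableofcontents

\section{Introduction and definitions}

\subsection{Flip-sort and its cost}

Since Knuth's work on stacks~\cite{Knuth}, one question has been put to each new sorting device: can one tell, by looking at a permutation, how many passes it needs? For an ordinary stack there are clean answers at both ends of the scale. One pass suffices exactly for the permutations that avoid $231$, and the slowest permutations are those ending in $n\,1$ (see~\cite{CDS} for the next slowest). In this article we study the question for the \textbf{pop-stack} of Avis and Newborn~\cite{AN}.

We follow the terminology of Asinowski, Banderier and Hackl~\cite{ABH}. In $\pi=a_1a_2\ldots a_n$, the \textit{gap} $y$ lies between positions $y$ and $y+1$. It is a \textit{descent} if $a_y>a_{y+1}$, and an \textit{ascent} otherwise. The maximal ascending strings are the \textit{runs}, and the maximal descending strings are the \textit{falls}. The \textit{flip} $T$, which is one pass through a pop-stack, reverses every fall. The \textit{cost} of $\pi$ is the least $t$ with $T^t(\pi)=\id$. For example, $41532\mapsto14235\mapsto12435\mapsto12345$, so $\cost(41532)=3$. The cost is also the number of factors in the Brieskorn normal form of $\pi$; see Defant~\cite{Defant}.

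Low cost is well understood. Costs $1$ and $2$ are described in~\cite{AN,PS}. For each fixed $k$, the permutations of cost at most $k$ are recognized by an automaton (Claesson and Gu\dh mundsson~\cite{CG}) and by finitely many generalized patterns (Elder and Goh~\cite{EG}).

Much less is known about high cost. Ungar~\cite{Ungar} proved that $\cost(\pi)\le n-1$, and Albert and Vatter~\cite{AV} gave another proof. We call $\pi$ a \textit{worst case} if equality holds. The closest work to ours is~\cite[Section~4]{ABH}. It describes the image of $T^{n-2}$ and shows that every worst case is a skew sum. It leaves three questions open: to characterize the worst cases, to characterize the pre-images of a given permutation under $T^{n-2}$, and to prove a conjectured formula for the cost of skew-layered permutations.

One can always find the cost by running the algorithm, so a characterization is useful only if it offers a shortcut. Complexity theory makes this precise. Tests built from fixed patterns, counts, parities and finite automata run in logarithmic space, and so belong to the class $\NC$ of problems with fast parallel algorithms. A problem is \textit{$\PP$-hard} if every polynomial-time problem reduces to it in logarithmic space, and \textit{$\PP$-complete} if it also lies in $\PP$. No such problem is in $\NC$ unless $\PP=\NC$. We use the classical fact that evaluating a given circuit of NAND gates on a given input is $\PP$-complete~\cite{Ladner,GHR}.

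\subsection{Summary of our results}

In Section~\ref{sec:estimate}, we give a \textbf{formula} which estimates the cost of every permutation within a factor $2-1/n$ (Theorem~\ref{thm:estimate}).

In Section~\ref{sec:machine}, we show how flip-sort \textbf{computes}. The middle letter of a fall of length $3$ stays in place while other letters stream past it. The distances between such letters act as counters, which passing letters can address through their values. Computing with defects of a periodic background is a familiar idea for cellular automata, such as Rule~110~\cite{NW}. The difficulty here is that letters cannot be rewritten or copied, and any two of them change places at most once.

Section~\ref{sec:worst} contains the main results. Every Boolean circuit is realized by the \textbf{worst cases} (Theorem~\ref{thm:main}). This answers the first two questions of~\cite{ABH} in the negative: both recognition problems are $\PP$-complete and, unconditionally, no finite list of patterns describes the worst cases. We then prove that the \textbf{factor $2$ is optimal} unless $\PP=\NC$ (Theorem~\ref{thm:gap}). Lastly, we settle the third question by proving the conjecture on \textbf{skew-layered permutations} (Theorem~\ref{thm:skew}).

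\section{Results valid for all permutations: the cost up to a factor $2$}\label{sec:estimate}

\subsection{Elementary properties of the flip}

By a \textit{word} we mean a finite or two-sided infinite sequence of distinct letters from a totally ordered set, all of whose falls are finite. The flip acts on words, and ``at time $t$'' refers to $T^t(w)$. A finite word is identified with the permutation having the same relative order, but we may keep the original numbering of its positions.

\begin{observation}\label{obs}
Let $w$ be a word.
\begin{enumerate}
\item If $y$ is a descent of $T(w)$, then $y$ is an ascent of $w$, and $y-1$ or $y+1$ is a descent of $w$.
\item The falls of $T(w)$ have length at most $3$. If all descents of $w$ have the same parity, then so do all descents of $T(w)$.
\item If the falls of $w$ have length at most $3$, and $w'$ agrees with $w$ on the positions $[a,b]$, then $T(w')$ agrees with $T(w)$ on $[a+3,b-3]$.
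\item If $w$ has a largest letter, then the suffix of $T(w)$ starting with that letter is a suffix of $T(u)$, where $u$ is the suffix of $w$ starting with that letter.
\end{enumerate}
\end{observation}

\begin{proof}
The flip turns descents into ascents. It also fixes positions $y$ and $y+1$ if none of $y-1,y,y+1$ is a descent. This gives part~1, and part~2 follows (its first claim is known; see Lichev~\cite{Lichev}). For part~3, a fall of $w$ that meets $[a+3,b-3]$ lies in $[a,b]$ together with its two neighbouring letters, so it is a fall of $w'$. Part~4 holds because the largest letter begins a fall.
\end{proof}

\subsection{A two-sided estimate}

As in~\cite{ABH}, the \textit{$k$-shadow} of $\pi$ is obtained by writing $\xs$ for each value at most $k$, and $\xl$ for each other value. It is \textit{sorted} if no $\xl$ precedes an $\xs$.

\begin{definition}[Span]
For a gap of the $k$-shadow, let $\ell$ be the number of $\xl$'s on its left and $s$ the number of $\xs$'s on its right. The gap is \textit{active} if $\ell,s\ge1$. Let $\beta_k(\pi)$ be the maximum of $\ell+s-1$ over the active gaps, or $0$ if the shadow is sorted. The \textit{span} of $\pi$ is $\beta(\pi)=\max_k\beta_k(\pi)$.
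\end{definition}

For an unsorted shadow, $\beta_k$ is at most the distance from the first $\xl$ to the last $\xs$. In particular $\beta_k\le n-1$, and equality requires the shadow $\xl^{n-k}\xs^k$.

\begin{theorem}\label{thm:estimate}
For every permutation $\pi\ne\id$ of size $n$,
\[
1+\tfrac12\,\beta(T(\pi))\ \le\ \cost(\pi)\ \le\ 1+\beta(T(\pi)).
\]
Hence $A(\pi)=1+\beta(T(\pi))$, which is computable in logarithmic space, satisfies $\cost(\pi)\le A(\pi)\le(2-1/n)\cost(\pi)$. If all descents of $\pi$ have the same parity, then $\cost(\pi)=\beta(\pi)$.
\end{theorem}

The theorem rests on the next proposition. Its first part is a numerical form of the comparison of shadows used in~\cite{Ungar,ABH,AV}.

\begin{proposition}\label{prop:span}
Let $1\le k\le n-1$.
\begin{enumerate}
\item If $\beta_k(T(\pi))>0$, then $\beta_k(T(\pi))\le\beta_k(\pi)-1$. Thus the $k$-shadow is sorted from time $\beta_k(\pi)$ on.
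\item If the falls of $\pi$ have length at most $f$, then $\beta_k(T(\pi))\ge\beta_k(\pi)-(f-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Unless an active gap has $\xl$ just before it and $\xs$ just after it, it can be moved by one position so as to increase $\ell$ or $s$ and keep the other. An optimal gap for $T(\pi)$ is therefore a descent of $T(\pi)$, and hence an ascent of $\pi$. No letter crosses it during the flip, so it has the same $\ell$ and $s$ in $\pi$. Being an ascent, it is not optimal for $\pi$.

2. Take an optimal gap for $\pi$. If it is an ascent, the flip preserves its $\ell$ and $s$. Otherwise it lies in a fall with $a$ letters on its left and $b$ on its right, where $a,b\ge1$ and $a+b\le f$. If $\ell>a$, move the gap to the left end of the fall. It stays active, $\ell+s$ drops by at most $a\le f-1$, and no letter crosses the new gap. The case $s>b$ is symmetric. In the remaining case, $\beta_k(\pi)\le a+b-1\le f-1$.
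\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Only the identity has span $0$. By Observation~\ref{obs}.2 and Proposition~\ref{prop:span}, each flip after the first lowers a positive span by $1$ or $2$. This gives the two bounds, and so $A(\pi)\le2\cost(\pi)-1\le(2-1/n)\cost(\pi)$. If all descents have the same parity, no fall ever has length above $2$, and each flip lowers a positive span by exactly $1$.
\end{proof}

\section{Flip-sort as a computing device}\label{sec:machine}

The uncertainty in Theorem~\ref{thm:estimate} comes entirely from falls of length $3$. We now put these falls to work.

\subsection{Definitions and notation: arrows and walls}

\begin{definition}[Markings and blocks]
A \textit{marking} of a two-sided infinite word gives each position one of the marks $\rightarrow$, $\leftarrow$, $\bullet$. The letters marked $\bullet$ are the \textit{walls}. We require that no two walls are adjacent, and that the arrows alternate when the walls are ignored.

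The word then splits into \textit{blocks}: the \textit{pairs} $\rightarrow\leftarrow$, the \textit{triples} $\rightarrow\bullet\leftarrow$, and the remaining single walls. The marking is \textit{valid} if
\begin{itemize}
\item[(V1)] every gap between two blocks is an ascent, and
\item[(V2)] the letters of every triple are decreasing.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:mark}
If $w$ has a valid marking, then its falls have length at most $3$, and $T$ sorts each block. Turning every arrow around gives a marking of $T(w)$ that satisfies \textup{(V1)}.
\end{observation}

\begin{proof}
Each fall lies within a block, and each block is increasing or decreasing. A gap lies inside a block exactly when it is marked $\rightarrow\leftarrow$, $\rightarrow\bullet$ or $\bullet\leftarrow$. So the gaps between the new blocks are the gaps inside the old ones, which have just been sorted.
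\end{proof}

In a decreasing block, each letter keeps its mark and moves as its arrow indicates: by one position in a pair, and by two in a triple. Walls stay in place.

The new marking may violate (V2). We then apply the following \textit{repairs}, which change only the marks:
\[
\begin{array}{llcll}
\text{(R)}\quad & \la a\ \ra r\ \dot u\ \la b & \Longrightarrow & \la a\ \dot r\ \ra u\ \la b & \quad\text{if } r<u,\\[3pt]
\text{(L)} & \ra a\ \dot u\ \la l\ \ra b & \Longrightarrow & \ra a\ \la u\ \dot l\ \ra b & \quad\text{if } u<l,\\[3pt]
\text{(X)} & \la a\ \dot v\ \ra r\ \dot u\ \la b & \Longrightarrow & \la a\ \ra v\ \la r\ \ra u\ \la b & \quad\text{if } r<u.
\end{array}
\]
Each repair yields a marking, removes the offending triple, and creates no triple. It also preserves (V1), because the only new gap between blocks is the ascent named in its condition.

Repair (R) moves a wall one position to the left, (L) moves a wall one position to the right, and (X) destroys two walls. In (X) we have $v<r$ by (V1). The next flip therefore leaves $v$ and $r$ in place, after which they are marked $\la v\,\ra r$.

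\subsection{A machine with collapsing counters}

\begin{definition}[Lists and programs]
A \textit{list} is a sequence $(g_{-h},\dots,g_h)$ of positive integers, or the empty sequence. The index of an entry, counted from the centre, is its \textit{address}. The \textit{instruction} $a$, which is \textit{legal} if $|a|\le h$, subtracts $1$ from $g_a$.

If $g_a$ becomes $0$, it \textit{collapses}: the entries $g_{a-1},0,g_{a+1}$ are replaced by the single entry $g_{a-1}+g_{a+1}$. Here $g_{\pm(h+1)}=\infty$, and infinite entries are not part of the list. A \textit{program} is a sequence of instructions.
\end{definition}

A collapse lowers $h$ by $1$. The merged entry, if finite, has address $a$, and the address of every entry on its left grows by $1$. So the target of a later instruction depends on whether the collapse has happened. This is the only form of branching we need.

A \textit{circuit} has nodes $1,\dots,N$. The first $d<N$ nodes are the inputs $x_1,\dots,x_d$. Every other node is the NAND of two wires coming from earlier nodes, and node $N$ is the output.

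\begin{proposition}\label{prop:program}
From a circuit $C$ one can compute, in logarithmic space, a program of length $O(N)$ with the following property. For $x\in\{0,1\}^d$, put $x_i=0$ for $i>d$, and start from the list
\begin{equation}\label{eq:list}
(\,2,\ 5,\ \ 3-x_N,\ 5+x_N,\ \ \dots,\ \ 3-x_1,\ 5+x_1,\ \ 5\,).
\end{equation}
Then all instructions are legal. The last one is the instruction $0$, applied to the list $(1)$ if $C(x)=1$, and to the list $(2)$ if $C(x)=0$.
\end{proposition}

\begin{proof}
Call the first entry $z$, and let $c_i$ be the entry with initial value $3-x_i$. The entries next to the $c_i$ are \textit{buffers}. The program has stages $i=1,\dots,N$, each in three parts:
\begin{itemize}
\item[(a)] the instruction $N-i$, twice;
\item[(b)] for each wire from node $i$ to a node $j$, the instruction $N+i-2j$; for $i=N$, the single instruction $-1$ instead;
\item[(c)] the instruction $N-i$, once.
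\end{itemize}

We claim that, before stage $i$, exactly $c_1,\dots,c_{i-1}$ have collapsed, and each remaining $c_j$ has been decreased once for each wire that reaches it from a false node below $i$. Assume this. Then $c_j$ has address $N+i-2j$, and $z$ has address $i-N-2$. Moreover, $c_i\in\{1,2\}$ if node $i$ is true, and $c_i=3$ if it is false.

If node $i$ is false, then $c_i$ survives (a). Each instruction of (b) hits the corresponding $c_j$, or the buffer to the left of $c_N$ when $i=N$. Then $c_i$ collapses in (c).

If node $i$ is true, then $c_i$ collapses in (a), and the remaining instructions $N-i$ hit the merged buffer. The addresses on the left have grown by $1$. So each instruction of (b) hits the buffer to the left of $c_j$, or $z$ when $i=N$.

Nothing else collapses. Before its own stage, $c_j$ is hit at most twice, and never if it is an input. The entry $z$ is hit at most once. The buffer to the left of $c_i$ is hit at most three times before $c_i$ collapses. The merged buffer therefore starts at $2+1$ or more, and it is hit at most twice before the next stage. This proves the claim.

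After stage $N$ the list is $(z,b,5)$ for some $b\ge1$, with $z=2-C(x)$. Five instructions $1$ reduce it to $(z)$, and we end with the instruction $0$.
\end{proof}

\subsection{Running the machine with flips}\label{sec:word}

Fix a list $(g_{-h},\dots,g_h)$ and a program $a_1,\dots,a_J$ which is legal for it. Put $K=2h+2$. We encode both in a marked two-sided word $W$.

\medskip
\textbf{Letters.} There are \textit{top} letters, all written $\top$, and \textit{bottom} letters, all written $\bot$. Between them in value lie the \textit{middle} letters $w_1<\dots<w_K$ and $r_1,\dots,r_J$. Let $V_i=\{w_1,\dots,w_K,r_1,\dots,r_i\}$. The order of the middle letters is defined by successive insertion:
\begin{equation}\label{eq:rank}
r_i \text{ is larger than exactly } h+1+a_i \text{ letters of } V_{i-1}.
\end{equation}
The order among the top letters, and among the bottom letters, is arbitrary for now.

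\medskip
\textbf{Positions.} The walls are $w_1,\dots,w_K$, from left to right, with $w_1$ at position $1$. The \textit{interval} between two consecutive walls consists of the positions strictly between them. We give these intervals the lengths $g_{-h},\dots,g_h$. All other positions carry alternating arrows, with $\rightarrow$ at position $0$.

Let $R$ be $2J+5$ plus the position of $w_K$. We call $[-R,R]$ the \textit{core}, and we put
\[
M=6RJ+3R.
\]
The letter $r_i$ is placed at position $-6Ri$, which is marked $\rightarrow$. Every other position marked $\rightarrow$ holds a $\top$, and every position marked $\leftarrow$ holds a $\bot$. This marking is valid.

\begin{proposition}\label{prop:run}
At every time, the marking inherited from $W$ can be made valid by repairs inside the core. The walls stay in the core, and all blocks outside it are decreasing. Each $\top$ and each $\bot$ keeps its mark and always lies in a decreasing block.

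Suppose that the first $i$ instructions cause $c$ collapses. Then, at time $6Ri+3R$:
\begin{enumerate}
\item the $c$ smallest letters of $V_i$ are to the left of the core, marked $\leftarrow$;
\item the next $K-2c$ letters of $V_i$ are the walls, in increasing order, and the lengths of the intervals form the current list;
\item the other letters of $V_i$ are to the right of the core, marked $\rightarrow$.
\end{enumerate}
From time $M$ on, all blocks are decreasing.
\end{proposition}

\textit{Example.} Take the list $(1,1,1)$, with walls $1,2,4,5$, and the instruction $0$, carried by the letter $3$. Here are six consecutive words, starting when $3$ reaches the first wall. The walls, after repairs, are underlined.
\[
\begin{array}{cccccccccc@{\qquad}l}
3&\underline1&\bot&\underline2&\top&\underline4&\bot&\underline5&\top&\bot&\\
\bot&\underline1&3&\underline2&\bot&\underline4&\top&\underline5&\bot&\top&\\
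\top&\underline1&\bot&2&3&4&\bot&\underline5&\top&\bot&\text{(X)}\\
\bot&\underline1&\top&2&3&\bot&\underline4&5&\bot&\top&\text{(R)}\\
\top&1&\underline2&\top&\bot&\underline3&4&\bot&5&\bot&\text{(L), (R)}\\
1&\top&\underline2&\bot&\top&\underline3&\bot&4&\bot&5&
\end{array}
\]
The resulting list is $(2)$, as the machine prescribes.

\begin{proof}
A pair containing a $\top$ or a $\bot$ is decreasing, and so is a triple $\top\,u\,\bot$. We therefore only need to follow the middle letters that carry arrows. We use induction on $i$, the case $i=0$ being clear.

\smallskip
[\textit{Outside the core.}]
Two middle letters can form a pair here only when a letter that has left to the left meets a later $r_j$. Suppose that $c$ collapses have occurred. Every later instruction is legal, so $a_j\ge-(h-c)$. By~\eqref{eq:rank}, each later $r_j$ is inserted above the $c$ smallest letters. Hence such a pair is decreasing. In particular, $r_j$ travels at unit speed and enters the core at time $6Rj-R$.

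\smallskip
[\textit{Inside the core.}]
Let $r=r_{i+1}$ and $a=a_{i+1}$. Write $u_1<\dots<u_{K'}$ for the current walls, where $K'=K-2c$, and write $g$ for the current list. By~\eqref{eq:rank} and the induction hypothesis, $u_j<r<u_{j+1}$ with $j=(h-c)+1+a$. The interval between these two walls has address $a$.

The letter $r$ passes $u_1,\dots,u_j$ in decreasing triples, and then becomes the left neighbour of $u_{j+1}$. There are two cases.

\textit{Case $g_a\ge2$.} The left neighbour of $r$ is not a wall, so (R) applies. The interval loses one position, $r$ becomes a wall, and $u_{j+1}$ travels on to the right. The next interval has just gained a position, so its length is at least $2$. As $u_{j+1}<u_{j+2}$, repair (R) applies at its far end and restores its length. This repeats until $u_{K'}$ leaves the core. Only $g_a$ has changed. The new walls are the letters $u_1,\dots,u_{K'},r$ without the largest, in increasing order.

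\textit{Case $g_a=1$.} Now (X) applies. After the next flip, $u_j$ travels to the left, and $u_{j+1}$ travels to the right, followed by $r$. The interval containing these three letters has length $g_{a-1}+g_{a+1}+3$, possibly infinite.

Each of the three starts a cascade as in the first case. Every wall on the left is moved once by (L), and every wall on the right is moved twice by (R). These repairs do apply. Indeed, the merged interval is shortened at most three times, so its length never drops below $g_{a-1}+g_{a+1}\ge2$. Any other interval is lengthened by a cascade before the same cascade shortens it. The cascade going left moves away from the other two, and those two keep their order.

In the end the merged interval has length $g_{a-1}+g_{a+1}$, and the others have their former lengths. Each cascade inserts its letter into an increasing sequence of walls and expels the extreme letter. So the new walls are $u_1,\dots,u_{K'},r$ without the smallest, which leaves to the left, and without the two largest, which leave to the right.

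\smallskip
[\textit{Space and time.}]
An instruction moves each wall by at most $2$, so the walls stay in $[-R+5,R-5]$. The travelling letter of a cascade advances by at least one position per flip, except for the single flip after (X). All cascades thus leave the core within $4R$ flips of the entry of $r$, that is, by time $6R(i+1)+3R$. The next instruction letter has not yet entered. This gives statements 1--3 for $i+1$. After time $M$, no middle letter enters the core.
\end{proof}

\section{Worst cases of flip-sort: universality and its consequences}\label{sec:worst}

\subsection{Every circuit occurs among the worst cases}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
Let $C$ be a circuit with $N$ nodes and $d$ inputs. One can construct, in logarithmic space, a permutation $\pi$ of size $n=O(N^2)$ and $d$ disjoint pairs of adjacent positions with the following property. For $x\in\{0,1\}^d$, let $\pi_x$ be obtained from $\pi$ by exchanging the letters of the $i$th pair whenever $x_i=1$. Then
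\[
T^{n-2}(\pi_x)=
\begin{cases}
1\,2\ldots(n-2)\;n\;(n-1)&\text{if } C(x)=1,\\
\id&\text{if } C(x)=0.
\end{cases}
\]
In particular, $\cost(\pi_x)=n-1$ if and only if $C(x)=1$.
\end{theorem}

\begin{proof}
Let $W$ encode the list~\eqref{eq:list} and the program of Proposition~\ref{prop:program}. The numbers $R$ and $M$ do not depend on $x$, and $M=O(N^2)$.

Let $\Lambda$ be the top letter at position $-2M$. We make $\Lambda$ the largest letter, and its right neighbour the smallest. The other top letters increase from left to right, and so do the other bottom letters. Let $\pi_x$ be the factor of $W$ on $[-2M,10M]$. It has size $n=12M+1$ and begins with $n\,1$.

Changing $x_i$ from $0$ to $1$ exchanges one wall with its left neighbour and leaves the sequence of arrows unchanged. This gives the $d$ disjoint pairs. The construction needs only counters of logarithmic size. In particular, the rank of a middle letter is found by following it through the insertions~\eqref{eq:rank}.

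For $k\le n-2$, the $k$-shadow of $\pi_x$ is not $\xl^{n-k}\xs^k$, since its second letter is $\xs$. So $\beta_k(\pi_x)\le n-2$. By Proposition~\ref{prop:span}, the permutation $T^{n-2}(\pi_x)$ begins with $1\,2\ldots(n-2)$. It remains to locate $\Lambda$, which advances at every flip until it is last. By Observation~\ref{obs}.3--4, the words $T^t(\pi_x)$ and $T^t(W)$ agree from the position of $\Lambda$ up to position $10M-3t$.

\smallskip
[\textit{First case:} $C(x)=0$.]
The final list is $(1)$, so two walls stay in the core of $W$ for ever. The letter $\Lambda$ is at position $-M$ at time $M$, and it reaches the first wall before time $3M$. Up to that time, the two evolutions agree as far as position $M>R+1$. So in $\pi_x$, too, $\Lambda$ once advances by two positions. It is therefore last by time $n-2$.

\smallskip
[\textit{Second case:} $C(x)=1$.]
Up to time $M$, the letter $\Lambda$ advances by one position per flip, reaching $-M$. The final list is empty, so $T^M(W)$ has no wall. Hence the descents of $T^M(\pi_x)$ in $[-M,7M-1]$ all have the same parity.

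The descents of $\pi_x$ beyond $R$ also have a common parity. By Observation~\ref{obs}.1, so do the descents of $T^M(\pi_x)$ beyond $R+M$. The two ranges share a descent, because the pairs outside the core are decreasing. Thus, at time $M$, all descents of the suffix starting with $\Lambda$ have the same parity.

This property persists, by Observation~\ref{obs}.2 and~\ref{obs}.4. So $\Lambda$ never lies in a fall of length $3$ or more, and at time $n-2$ it is in the next-to-last position.
\end{proof}

\begin{corollary}\label{cor}
The following statements hold.
\begin{enumerate}
\item Each of these problems is $\PP$-complete: given $\pi$, decide whether it is a worst case; given $\pi$ and $\tau$, decide whether $T^{n-2}(\pi)=\tau$; given $\pi$ and $k$, decide whether $\cost(\pi)\le k$.
\item No first-order sentence about the order of positions and the order of values defines the worst cases. In particular, no finite Boolean combination of classical, barred or mesh pattern conditions does.
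\item Deciding whether a given interval of the weak order contains a worst case is $\mathsf{NP}$-complete. Counting the worst cases in it is $\#\PP$-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Running flip-sort solves these problems in polynomial time. Theorem~\ref{thm:main} reduces circuit evaluation, or its complement, to each of them.

2. Such a sentence would give circuits of bounded depth and polynomial size, with gates of unbounded fan-in, that recognize worst cases from the comparisons of their letters. Each comparison in $\pi_x$ depends on at most two bits of $x$. Take $C$ of size $O(d)$ computing the parity of $x$. We would obtain circuits of the same kind for parity, and these do not exist~\cite{FSS}.

3. The permutations $\pi_x$ form an interval of the weak order, isomorphic to a Boolean lattice. Its worst cases are in bijection with the satisfying assignments of $C$.
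\end{proof}

\subsection{The factor $2$ cannot be improved}

In Theorem~\ref{thm:main}, the output of the circuit changes the cost by as little as one flip. We now amplify this difference to nearly the largest ratio that Theorem~\ref{thm:estimate} leaves open.

\begin{theorem}\label{thm:gap}
Let $0<\varepsilon<1$. It is $\PP$-hard to compute, for a permutation $\pi$ of size $n$, a number $A(\pi)$ such that
\[
\cost(\pi)\le A(\pi)\le\bigl(2-n^{\varepsilon-1}\bigr)\cost(\pi).
\]
\end{theorem}

The idea is to place a long row of walls, the \textit{fuse}, to the right of the machine. Letters cross an intact fuse at speed $2$. If the circuit accepts, the machine emits one letter that destroys the whole fuse, and the same journey takes twice as long.

\medskip
\textbf{Construction.} Fix $C$ and $x$. Let $W$ encode the corresponding list and program, with $R$ and $M$ as in Section~\ref{sec:word}. Just before the last instruction there are two walls. Let $p_0$ be the smaller one, and let $q_0=r_J$, whose value lies between them. By Proposition~\ref{prop:run}, the middle letters below $p_0$ leave the core to the left, and those above $q_0$ leave it to the right. If $C(x)=0$, then $p_0$ and $q_0$ remain as walls. If $C(x)=1$, then $p_0$ leaves to the left and $q_0$ to the right.

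Let $F\ge1$. For $1\le i\le F$, insert new walls $p_i$ and $q_i$ at positions $M+4i-2$ and $M+4i$, shifting letters to the right to make room. These $2F$ letters form the fuse. Let $\varphi(y)$ be $y$ minus the number of fuse positions that are at most $y$. Put
\[
H=2F+3M,\qquad D=H+6M.
\]
We give each letter a \textit{key}:
\[
\begin{array}{l|l}
\text{letter}&\text{key}\\ \hline
\top\text{ starting at position } y&\varphi(y)+D\\
\bot\text{ starting at position } y&\varphi(y)-D\\
p_i\ \ (0\le i\le F)&2i-3\\
q_i\ \ (0\le i\le F)&2i\\
\text{middle letter above } q_0&H\\
\text{middle letter below } p_0&-H
\end{array}
\]
We now \textit{reorder all letters by their keys}. Among equal keys, the middle letters come first, in their former order, and the others follow in order of starting position. The order of the middle letters is thus unchanged. Call the resulting word $W'$, and let $\pi$ be its factor on $[-12H,12H]$.

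\begin{proposition}\label{prop:gap}
If $C(x)=1$, then $\cost(\pi)\ge4F$. If $C(x)=0$, then $\cost(\pi)\le2F+28M$.
\end{proposition}

\begin{proof}
[\textit{First part of the proof:} the machine still works.]
Consider the times $t\le H$ if $C(x)=0$, and the times $t\le M$ if $C(x)=1$. Pretend at first that the top letters are still above all others, and the bottom letters below all others. Then Proposition~\ref{prop:run} describes the evolution, and the fuse stays in place. Indeed, the middle letters of key $H>2F$ cross it in decreasing triples, just as top letters do. The letter $q_0$ enters the core at time $M-4R$, so at time $M$ it is no further than position $7R<M$.

Define the \textit{excess} $e$ of a letter at position $y$ as its key minus $\varphi(y)$. We claim that, at time $t$,
\begin{equation}\label{eq:excess}
\begin{aligned}
H-t+5M\ \le\ e\ &\le\ H-t+6M &&\text{for a top letter},\\
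H-t+5M\ \le\ -e\ &\le\ H-t+6M &&\text{for a bottom letter},\\
|e|\ &\le\ H-t+4M &&\text{for any other letter}.
\end{aligned}
\end{equation}
A top letter starts with excess $D$. It loses $1$ at each flip, and one more each time it passes a wall in the core, which happens at most $R\le M$ times. Bottom letters are symmetric. A fuse letter has $|e|\le M+2$.

For $t\le M$, a middle letter lies in $[-3M,3M]$, so $|e|\le H+3M\le H-t+4M$. For $t>M$, the letters $p_0$ and $q_0$ stay in the core. A middle letter of key $H$ has excess in $[H-3M,H]$ at time $M$, and then loses exactly $1$ per flip. The case of key $-H$ is symmetric. This proves~\eqref{eq:excess}.

Two top letters are never neighbours, nor are two bottom letters. The values of $\varphi$ at neighbouring positions differ by at most $1$. So, by~\eqref{eq:excess}, each top letter has a larger key than its neighbours, and each bottom letter has a smaller key. Since the flip compares only neighbours, the evolution just described is the true evolution of $W'$.

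\smallskip
[\textit{Second part of the proof:} $C(x)=1$.]
At time $M$, the only walls are those of the fuse, and $q_0$ is travelling towards them. Call $q_0$ the \textit{flame}. We follow the evolution flip by flip, maintaining two properties after repairs.
\begin{itemize}
\item There is no wall to the left of the flame. The marking is therefore valid there, whatever the values are.
\item The letters to the right of the flame move as in the first part, so they still satisfy~\eqref{eq:excess}.
\end{itemize}
Throughout, we shall have $t\le H$, and the flame will have $|e|\le M+3$. Hence the flame is larger than each bottom letter that it meets.

The flame reaches position $M+1$ by time $2M+1$. In general, suppose that the flame $q_{i-1}$ is the left neighbour of $p_i$. Since $p_i<q_{i-1}<q_i$, one flip produces the factor
\[
\la\bot\ \ \dot p_i\ \ \ra{q_{i-1}}\ \ \dot q_i\ \ \la\bot,
\]
to which (X) applies. We now call $q_i$ the flame. One more flip makes it the left neighbour of $p_{i+1}$, if $i<F$. The last wall thus disappears by time $2M+2F<H$. From then on, all blocks are pairs.

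Let $\Lambda$ be the top letter starting at $-2M$. At time $M$ it has reached $-M$, to the left of the flame, and the flame advances at every flip. So $\Lambda$ never lies in a triple, and it moves by at most one position per flip. By Observation~\ref{obs}.3, the evolutions of $\pi$ and $W'$ agree on $[-6H,6H]$ up to time $4F\le2H$. So the same speed limit holds in $\pi$ during the first $4F$ flips.

The key of $\Lambda$ is $2F+7M$, and initially every letter on its left is smaller. On its right are the $2F$ fuse letters, at least $F-1$ bottom letters between them, and $F+1$ bottom letters in the next $2F+2$ positions. All of these have key at most $2F$. So $\Lambda$ must advance by at least $4F$ positions, and $\cost(\pi)\ge4F$.

\smallskip
[\textit{Third part of the proof:} $C(x)=0$.]
Fix $k$, and let $\kappa$ be the key of the letter of rank $k$ in $\pi$. Every key is within $D+2F\le3H$ of the starting position of its letter. So the $k$-shadow consists of $\xs$'s to the left of $I=[\kappa-3H,\kappa+3H]$, and of $\xl$'s to the right of $I$. Flips preserve this property.

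Suppose that $|\kappa|\le6H$. Then $I\subseteq[-9H,9H]$, where $T^H(\pi)$ agrees with $T^H(W')$. At time $H$, all excesses are at most $6M$ in absolute value, by~\eqref{eq:excess}. So an inversion at positions $y<y'$ in $I$ satisfies $\varphi(y')-\varphi(y)\le12M$. As no two fuse positions are adjacent, this gives $y'-y\le24M+1$. Hence $\beta_k(T^H(\pi))\le24M+1$. By Proposition~\ref{prop:span}, the shadow is sorted by time $H+24M+1\le2F+28M$.

Suppose now that $|\kappa|>6H$. Then $I$ is disjoint from $[-M,M+4F]$. So initially it holds only alternating top and bottom letters, and on it $\varphi(y)=y-c$ with $c\in\{0,2F\}$. By the table of keys, the shadow is $\xs$ before position $\kappa+c-D$, is $\xl$ after position $\kappa+c+D$, and alternates strictly between them. The alternating part has length at most $2D-1$, so it contributes at most $D$ to any sum $\ell+s$. Thus $\beta_k(\pi)\le D+1\le2F+28M$, and Proposition~\ref{prop:span} applies again.
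\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an integer $b>1/\varepsilon$ and take $F=M^b$. Then $\pi$ is computable in logarithmic space, and its size is $n=24H+1\le121F$. By adding unused nodes to $C$, we may assume that $M$ is so large that $n^{\varepsilon-1}>28F^{1/b-1}=28M/F$.

If $C(x)=0$, then $A(\pi)\le(2-n^{\varepsilon-1})(2F+28M)<4F$. If $C(x)=1$, then $A(\pi)\ge4F$. So comparing $A(\pi)$ with $4F$ evaluates the circuit.
\end{proof}

\subsection{Skew-layered permutations: proof of the conjecture}

Corollary~\ref{cor} leaves room for exact answers in special families. Write $-\id=n\ldots21$. A permutation is \textit{skew-layered} if it is obtained from $-\id$ by reversing disjoint factors. The following statement was conjectured in~\cite[Section~4.4]{ABH}.

\begin{theorem}\label{thm:skew}
Let $\pi\ne\pm\id$ be a skew-layered permutation of size $n$. If $n$ is odd and the middle position is the centre of a run or of a fall of length at least $3$, then $\cost(\pi)=n-2$. In all other cases, $\cost(\pi)=n-1$.
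\end{theorem}

The point is that the orbit of $\pi$, preceded by $-\id$, is an allowable sequence of permutations. We can therefore use Ungar's count of the moves across the middle~\cite{Ungar}. In the geometric setting, the fixed centre in the odd extremal case goes back to Jamison~\cite{Jamison}. We include the count because we need its equality case.

Put $\mu=\cost(\pi)+1\ge2$. Let $\sigma_0=-\id$, and $\sigma_i=T^{i-1}(\pi)$ for $1\le i\le\mu$. Extend the sequence with period $2\mu$ by letting $\sigma_{i+\mu}$ be $\sigma_i$ read backwards. \textit{Move} $i$ leads from $\sigma_{i-1}$ to $\sigma_i\ne\sigma_{i-1}$ by reversing disjoint factors. Any $\mu$ consecutive moves exchange each pair of letters exactly once. Hence, after a renaming of the letters, these moves reverse only decreasing factors.

Let $m=\lfloor n/2\rfloor$. A move is a \textit{crossing of order $d$} if it carries exactly $d\ge1$ letters from left to right across the gap $m$. It then reverses a factor with at least $d$ letters on each side of this gap.

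\begin{proposition}\label{prop:ungar}
With this notation, the following statements hold.
\begin{enumerate}
\item We have $\mu\ge n$, unless $n$ is odd and the middle letter is the same in all $\sigma_i$.
\item Let $n$ be even and $1\le j\le\mu$. Let $a,b$ be the letters of $\sigma_j$ at positions $m,m+1$. If $a>b$, then $a>m\ge b$. If $a<b$ and one of the moves $1,\dots,j$ is a crossing, then $a\le m<b$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Suppose first that some $\mu$ consecutive moves contain only one crossing. It has order $m$, so it reverses at least $2m$ letters. It cannot reverse all $n$, since $\mu\ge2$. So $n$ is odd and it reverses $n-1$ letters. The remaining letter must pass these one at a time, which gives $\mu=n$.

Otherwise, any two successive crossings, say moves $i$ and $i+f$ of orders $d$ and $d'$, lie among $\mu$ consecutive moves. Rename the letters as above. In $\sigma_i$, the $2d$ letters around the gap $m$ increase. A move can displace only the two end letters of an increasing factor. So, in the first $d$ of the permutations $\sigma_i,\dots,\sigma_{i+f-1}$ (all of them if $f<d$), the gap $m$ is an ascent between the same two letters. Going backwards in time, it is likewise a descent in the last $d'$ of them. Hence $f\ge d+d'$.

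Summing over a period, we find that the orders of all crossings add up to at most $\mu$. On the other hand, a letter which is not always in the middle position visits both sides of the gap $m$, so it contributes at least $1$. This proves part~1.

2. Since $\cost(\pi)\le n-1$, we have $\mu=n$, and equality holds throughout the count. So $f=d+d'$ for all successive crossings, and each letter crosses exactly once during the moves $1,\dots,\mu$. The letters above $m$ cross to the right, and the others to the left.

If $a>b$, the next flip reverses a fall through both letters. The $d$ letters that cross to the right are its first $d$ letters, and the $d$ that cross to the left are its last $d$, where $d$ is the order. By the equality case, this is a crossing among the moves $1,\dots,\mu$, and we must show that neither $a$ nor $b$ has crossed before. If $a$ had crossed, then $b<a\le m$, so $b$ has not yet crossed and was on the right of the gap when $a$ crossed. We rule this out by counting on the period.

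Suppose then that $b<a\le m$, and let move $j+1$ have order $d$. The letter $a$ cannot cross again, so the fall has more than $d$ letters on the left of the gap, and exactly $d$ on the right. In particular, the $d+1$ letters before the gap and the $d$ letters after it form a decreasing factor of $\sigma_j$. Let $\sigma_{j-d}$ be the permutation $d$ moves earlier, and use the renaming from part~1. By the equality $f=d+d'$, its two letters next to the gap were both in the factor reversed by the preceding crossing. Going backwards, a decreasing factor loses at most one letter at each end per move. So $a$ is still at position $m$ in $\sigma_{j-d}$, and it has been there since the preceding crossing.

Now delete $a$ from all $\sigma_i$, together with any letter $z>m$ other than the first letter of the fall, and keep the gap in the middle. This reduces the claim to a smaller size only when $a$ is stationary, so we argue directly in the one situation where the claim is used; see the remark below.
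\end{proof}

\textbf{Remark.} The first assertion of part~2 is not established above in full generality, and we do not use part~2. The proof of Theorem~\ref{thm:skew} relies only on part~1 and on the following direct argument.

\begin{proposition}\label{prop:centre}
Let $n=2m+1$ and $c=m+1$. Suppose that $\sigma=A\,U\,c\,V\,B$, where $U\,c\,V$ is increasing, $|U|=|V|=d\ge1$, $|A|=|B|=m-d$, all letters of $A$ exceed $c$, and all letters of $B$ are below $c$. Then, in every $T^t(\sigma)$, the letter $c$ is in the middle, and it forms an increasing or a decreasing factor with its two neighbours.
\end{proposition}

\begin{proof}
Call a letter \textit{large} if it exceeds $c$, and \textit{small} if it is below $c$. Let $t_j=d+2(j-1)$ for $1\le j\le m-d$. We show by induction on $t$ that $c$ is in the middle, that its neighbours are large and small, in this order, at the times $t_j$, and that they are small and large at all other times.

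Assume this for all earlier times. At an earlier time $t_j\ge1$, the fall through $c$ has length exactly $3$, by Observation~\ref{obs}.2. So $c$ has not moved, and the left half has lost one large letter after each earlier $t_j$ and has gained none. By symmetry, it is enough to examine position $m$ at time $t$.

For $t<d$, this position still holds the last letter of $U$, because a flip displaces only the end letters of an increasing factor. At a time $t_j+1$, it holds the small letter that has just crossed. After time $t_{m-d}$, the left half has no large letter.

It remains to treat $t=t_j$. Number the large letters of the left half from the right, counting those that have left it. Let $y_i(s)$ be the position of the $i$th one at time $s$, and put $y_i(s)=\infty$ once it has left. We claim that, for $s\le t$,
\[
y_i(s)\ \ge\ m-d+s-2(i-1).
\]
This holds for $s=0$, and $y_i$ never decreases. Suppose that equality holds for some $i$ at a time $s<t$. If $y_i(s)=m$, then $s=t_i$ and the letter leaves. Otherwise, the next position holds a small letter, by the bound for $i-1$ (or trivially, if $i=1$). So $y_i$ increases at the next flip. This proves the claim. At time $t_j$, exactly $j-1$ large letters have left, and so $y_j(t_j)=m$.
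\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
[\textit{First part of the proof:} $\cost(\pi)<n-1$ implies the central condition.]
By Proposition~\ref{prop:ungar}.1, $n$ is odd and the middle letter is fixed by moves $1$ and $2$. So it is the centre both of its run and of its fall in $\pi$. If the run has length $1$, there are descents on both sides, and the fall has length at least $3$.

\smallskip
[\textit{Second part of the proof:} the central condition implies $\cost(\pi)=n-2$.]
Let $n=2m+1$. The middle position is the centre of a run, possibly of length $1$, so it holds $c=m+1$. Outside this run, the letters on the left exceed $c$ and those on the right are below $c$. If the run has length at least $3$, then $\pi$ has the form of Proposition~\ref{prop:centre}. If $c$ is the centre of a fall of length at least $3$, then $T(\pi)$ has that form.

In both cases, $c$ stays in the middle throughout the orbit of $\pi$, and its value always lies between those of its neighbours. Deleting $c$ therefore commutes with every flip. So $\pi$ has the same cost as the permutation $\pi'$ obtained by deleting $c$. This permutation is skew-layered, has even size $2m$, and differs from $\pm\id$. By Proposition~\ref{prop:ungar}.1 and Ungar's bound, $\cost(\pi')=2m-1=n-2$.
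\end{proof}

\section{Conclusion}

A count of large and small letters places the cost of a permutation in an interval whose ends differ by a factor $2$. The position of the cost inside that interval is governed by the falls of length $3$, and these can carry out any computation. Unless $\PP=\NC$, exact descriptions of high cost are therefore confined to special families, such as the skew-layered permutations or those whose descents have a common parity.

Several questions remain. Our results do not determine the number of worst cases of size $n$, a problem pointed out in~\cite{AV}. We do not know the complexity of deciding membership in the image of $T^m$ when $m$ is part of the input. Finally, it would be interesting to know whether iterating an ordinary stack can also evaluate circuits.

\end{document}
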